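# Automorphism groups of the Chayet–Garibaldi algebras at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple Lie algebra $\mathfrak g$ with a nondegenerate invariant form $\kappa$ determines a commutative non-associative algebra $A(\mathfrak g,\kappa)$. We determine its automorphism group scheme for every simple algebraic group of rank at least two and every $\kappa$. The characteristic may be zero or any odd prime for which $\mathfrak g$ is simple. The automorphism group is that of the algebraic group, with exactly two exceptions. We deduce that, outside one case, the algebra determines both the group and $\kappa$. We also describe the level-one algebras of classical type on the natural module.

## 1. Introduction

### 1.1. The algebras

Let $k$ be a field of characteristic $p\ge 0$. Let $G$ be an adjoint absolutely simple $k$-group of rank $r\ge2$, with Lie algebra $\mathfrak g$. We assume throughout:

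**(H)** $p\neq2$; $p\nmid r+1$ in type $A_r$; and $p\ne3$ in types $G_2$ and $E_6$.

Then $\mathfrak g$ is simple and is an absolutely irreducible $G$-module. It carries a nondegenerate $\operatorname{Aut}(G)$-invariant symmetric form $\kappa_1$ for which the coroots of long roots have square length $2$. The Killing form is $2h^\vee\kappa_1$ and may vanish. Every nondegenerate invariant form is $\kappa=\ell\kappa_1$ for some $\ell\in k^\times$, called the *level*.

Write $(x,y)=\kappa(x,y)$, and $a\bullet b=\frac12(ab+ba)$ for operators. Put
$$s(x,y)=\operatorname{ad}x\bullet\operatorname{ad}y+x\,(y,\cdot)+y\,(x,\cdot)\in\operatorname{End}(\mathfrak g),\qquad s(x)=s(x,x).$$
The algebra $A(\mathfrak g,\kappa)$ is the span of the operators $s(x)$, with the commutative product
$$s(x)\diamond s(y)=s((\operatorname{ad}x)^2y,y)+s((\operatorname{ad}y)^2x,x)+s([x,y])+2(x,y)\,s(x,y).\tag{1}$$

Chayet and Garibaldi [CG] introduced $A(\mathfrak g)=A(\mathfrak g,\kappa_1)$ for $p=0$ or $p\ge h_G+2$, where $h_G$ is the Coxeter number. Their map $S$ is $h^\vee s$. De Medts and Olyslager [DMO, §2] observed that (1) is well defined for every $\kappa$ when $p\neq 2$. They realised $A(\mathfrak g,\kappa)$ in degree two of the affine vertex algebra of level $\ell$; see also [DO].

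### 1.2. Previous results

The following results all concern level one, with $p=0$ or $p\ge h_G+2$.

* Chayet and Garibaldi proved that $\operatorname{Aut}A(\mathfrak g)=G$ in types $F_4$ and $E_8$ [CG, Prop. 9.1]. They used results of Garibaldi and Guralnick [GG] on stabilisers in irreducible modules. In type $A_2$ they showed that $\operatorname{Aut}A(\mathfrak g)$ is an orthogonal group in eight variables [CG, §9 and Ex. 10.9].
* Desmet [D1] described $A(\mathfrak g)$ on the natural module in types $G_2$ and $F_4$. He also proved that $\operatorname{Aut}A(\mathfrak g)=G$ in type $G_2$, for $p=0$ or $p>7$.
* Desmet later obtained such descriptions and the automorphism groups in types $E_6$ [D2] and $E_7$ [D3].

These determinations use that $A(\mathfrak g)$ is the sum of a line and an irreducible module. This fails for the other classical types and for general levels.

### 1.3. New results

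**Theorem A.** *Assume* (H). *The natural morphism of $k$-group schemes*
$$\operatorname{Aut}(G)\longrightarrow\operatorname{Aut}A(\mathfrak g,\kappa)$$
*is an isomorphism, unless $\ell=1$ and $G$ has type $A_2$ or $B_2=C_2$. In type $B_2$ at level one,*
$$\operatorname{Aut}A(\mathfrak g)\cong G\times\mathbb Z/2.$$

In type $A_2$, condition (H) coincides with the hypothesis of [CG], so that case is covered by their result. Theorem A therefore completes the determination of the automorphism groups in rank at least two. It goes beyond §1.2 in three ways.

* It covers the four classical families, where it finds a new exception.
* It covers every level, including the critical one.
* It covers small characteristics. Examples are $G_2$ with $p=5,7$, and $F_4$, $E_7$, $E_8$ with any odd $p$.

**Corollary B.** *Let $(G,\kappa)$ and $(G',\kappa')$ satisfy* (H), *neither being of type $A_2$ and level one.*

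1. *$A(\mathfrak g,\kappa)\cong A(\mathfrak g',\kappa')$ if and only if $G\cong G'$ and the levels are equal.*
2. *The twisted $k$-forms of $A(\mathfrak g,\kappa)$ are exactly the algebras of the same level attached to the twisted forms of $G$, except in type $B_2$ at level one. There they are classified by $H^1(k,G)\times k^\times/k^{\times2}$.*

Theorem C in §3 extends the explicit descriptions of [D1, D2, D3] to $\mathfrak{so}(V)$, $\mathfrak{sl}(V)$ and $\mathfrak{sp}(V)$.

Rank one is not treated; at level one that algebra is just $k$. I have not seen Desmet's doctoral thesis, cited in [DO], so some overlap with it in the classical cases at level one is possible.

The proofs use neither a classification of overgroups nor a computer. They start from the Jordan subalgebra attached to a maximal torus in [CG, §4]. They also use the classical fact that a derivation sends an idempotent into its $\frac12$-eigenspace, which appears in this setting in [DO].

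### 1.4. Quoted facts

Over an algebraically closed field with $p\neq2$, we use two facts beyond basic structure theory.

**(J)** Let $V$ be a nondegenerate quadratic space of dimension at least $2$. The Jordan algebra $(\operatorname{Sym}V,\bullet)$ of symmetric operators is simple. Its derivations are the commutators with elements of $\mathfrak{so}(V)$, and its automorphisms are the conjugations by elements of $\mathrm O(V)$ [Ja].

**(P)** In type $G_2$ with $p\ne2,3$, every irreducible rational $G$-module has $0$ as a weight.

For $p=0$, fact (P) holds because the weight and root lattices agree. For $p>3$, Premet [Pr] proved that an irreducible module with restricted highest weight has the same set of weights as in characteristic zero. Steinberg's tensor product theorem [St] then gives (P).

Until §6, the field $k$ is algebraically closed, except in the statement of Theorem C.

## 2. The algebra relative to a maximal torus

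Write $A=A(\mathfrak g,\kappa)$. Fix a maximal torus $T$, with Lie algebra $\mathfrak t$, root system $\Phi$ and Weyl group $W$. The $T$-weight spaces of $A$ are denoted $A_\lambda$. Call a character $\lambda$ *outer* if $\lambda\notin\Phi\cup\{0\}$.

We also write $\lambda$ for its differential. Define $h_\lambda\in\mathfrak t$ by $(h_\lambda,\cdot)=\lambda$, and put $(\lambda,\mu)=(h_\lambda,h_\mu)$. Choose root vectors with $(x_\alpha,x_{-\alpha})=1$, so that $[x_\alpha,x_{-\alpha}]=h_\alpha$. "Generic $h$" means $h$ in a suitable nonempty Zariski open subset of $\mathfrak t$.

Condition (H) has the following standard consequences.

* If $\alpha+\beta\in\Phi$, then $[x_\alpha,x_\beta]\ne0$. Also $(\alpha,\alpha)\ne0$, and $(\alpha,\alpha)=2/\ell$ for long $\alpha$.
* The simple roots form a basis of $\mathfrak t^*$, and the coroots span $\mathfrak t$.
* Roots $\alpha\ne\pm\beta$ are linearly independent in $\mathfrak t^*$. Indeed, they lie in a conjugate of a standard rank-two subsystem, where their determinant is $\pm1$, $\pm2$ or (in $G_2$ only) $\pm3$.
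* $W$ acts irreducibly on $\mathfrak t^*$. Indeed, applying reflections shows that a nonzero submodule contains one simple root, and then all of them.

### 2.1. Formulas

The action of $\mathfrak g$ on $A$ is $x\cdot a=[\operatorname{ad}x,a]$. Equivariance of $s$ gives
$$\tfrac12\,y\cdot(y\cdot s(x))=s((\operatorname{ad}y)^2x,x)+s([x,y]).$$
So (1) says that $a\diamond s(y)=s(ay,y)+\frac12y\cdot(y\cdot a)$ for $a\in A$, as noted in [DMO, §2]. Polarising,
$$a\diamond s(x,y)=\tfrac12\big(s(ax,y)+s(x,ay)\big)+\tfrac14\big(x\cdot(y\cdot a)+y\cdot(x\cdot a)\big).\tag{2}$$
In particular,
$$s(h)\diamond a=s(ah,h)+\tfrac12\lambda(h)^2a\qquad(h\in\mathfrak t,\ a\in A_\lambda).\tag{3}$$
Here $ah\in\mathfrak g_\lambda$. Thus **if $\lambda$ is outer, $s(h)$ acts on $A_\lambda$ as the scalar $\frac12\lambda(h)^2$.**

Put $q_\lambda(h,h')=(h,h')-\frac12\lambda(h)\lambda(h')$. This form is nonzero because $r\ge2$. The definition of $s$ gives
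$$s(h,x_\alpha)h'=q_\alpha(h,h')\,x_\alpha,\qquad s(h,x_\alpha)x_\beta=(\beta+\tfrac12\alpha)(h)\,[x_\alpha,x_\beta]+(x_\alpha,x_\beta)\,h.\tag{4}$$
Equivariance gives
$$x_\alpha\cdot s(h)=-2\alpha(h)\,s(h,x_\alpha),\qquad x_\alpha\cdot s(h,x_\beta)=-\alpha(h)\,s(x_\alpha,x_\beta)+s(h,[x_\alpha,x_\beta]).\tag{5}$$
For $a=s(h,x_\beta)$, formula (2) reads
$$a\diamond s(h,x_\alpha)=\tfrac12s(ah,x_\alpha)+\tfrac12s(h,ax_\alpha)+\tfrac14(\alpha+2\beta)(h)\,x_\alpha\cdot a.$$
Substituting (4) and (5), we obtain for all $\alpha,\beta\in\Phi$
$$4\,s(h,x_\alpha)\diamond s(h,x_\beta)=2q_{\alpha+\beta}(h,h)\,s(x_\alpha,x_\beta)+(\beta-\alpha)(h)\,s(h,[x_\alpha,x_\beta])+2(x_\alpha,x_\beta)\,s(h).\tag{6}$$

### 2.2. Five lemmas

Let $J$ be the span of the $s(h)$ with $h\in\mathfrak t$. Let $U_\alpha=\{s(h,x_\alpha):h\in\mathfrak t\}$.

**Lemma 1.** *$J$ is an ideal of $A_0$. Restriction to $\mathfrak t$ is an algebra isomorphism $J\to\operatorname{Sym}\mathfrak t$. If $h,h'\in\mathfrak t$ are nonzero, then $s(h,h')\ne0$.*

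*Proof.* We have $s(h,h')|_{\mathfrak t}=h(h',\cdot)+h'(h,\cdot)$. So both maps $S^2\mathfrak t\to J\to\operatorname{Sym}\mathfrak t$ are bijective. For $a\in A_0$, (3) gives $a\diamond s(h)=s(ah,h)\in J$. The restriction of this element is $a|_{\mathfrak t}\bullet s(h)|_{\mathfrak t}$. ∎

**Lemma 2.** *As an algebra, $A$ is generated by $J$ and the $U_\alpha$. As a $\mathfrak g$-module, it is generated by $J$.*

*Proof.* The space $A$ is spanned by $J$, the $U_\alpha$ and the $s(x_\alpha,x_\beta)$. Use (6) and (5), respectively, with $h$ generic. ∎

**Lemma 3.** *Let $E_h=\{a\in A:s(h)\diamond a=(h,h)a\}$. Then $D\,s(h)\in E_h$ for every derivation $D$. For generic $h$, we have $E_h\cap A_\alpha=k\,s(h,x_\alpha)$ for $\alpha\in\Phi$, and $E_h\cap A_\lambda=0$ for outer $\lambda$.*

*Proof.* For the first claim, apply $D$ to $s(h)\diamond s(h)=2(h,h)s(h)$. By (3), an element $a\in A_\lambda$ lies in $E_h$ if and only if $q_\lambda(h,h)\,a=s(ah,h)$. By (4), the element $s(h,x_\alpha)$ satisfies this equation. The rest follows because $ah\in\mathfrak g_\lambda$ and $q_\lambda(h,h)\ne0$ for generic $h$. ∎

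**Lemma 4.** *We have $U_\alpha\neq0$. Moreover $\dim U_\alpha\ge2$, unless $r=2$, $\ell=1$ and $\alpha$ is long.*

*Proof.* Suppose $s(h,x_\alpha)=0$ with $h\neq0$. By (4), $h=\frac12\alpha(h)h_\alpha$. Hence $h\in kh_\alpha$ and $(\alpha,\alpha)=2$. Thus $\dim U_\alpha\ge r-1$ always, and for long $\alpha$ equality forces $\ell=1$.

Suppose $\alpha$ is short and $(\alpha,\alpha)=2$. Choose a long root $\beta$ with $\langle\beta,\alpha^\vee\rangle=-\nu$, where $\nu\in\{2,3\}$. Then (4) gives $s(h_\alpha,x_\alpha)x_\beta=(1-\nu)[x_\alpha,x_\beta]\ne0$. So $\dim U_\alpha=r$ for every short root. ∎

**Lemma 5.** *If $\ell\ne1$, then $2\theta$ is a weight of $A$ for every long root $\theta$.*

*Except in type $A_2$ at level one, there are roots $\alpha\ne\pm\beta$ such that $\lambda=\alpha+\beta$ is outer, $(\lambda,\lambda)\ne0$ and $s(x_\alpha,x_\beta)\ne0$. Outside type $A_2$ they can be chosen so that*
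$$x_{-\alpha}\cdot\big(x_{-\beta}\cdot s(x_\alpha,x_\beta)\big)=s(h_\alpha,h_\beta).\tag{7}$$
*In types $B_2$ and $G_2$, this $\lambda$ is twice a short root.*

*Proof.* The first claim follows from $s(x_\theta)x_{-\theta}=(2-2/\ell)x_\theta$.

Outside types $A_2$ and $G_2$, take two orthogonal long roots; then $(\lambda,\lambda)=4/\ell$. In type $G_2$, take orthogonal roots, one long and one short; then $(\lambda,\lambda)=8/(3\ell)$. In both cases $\alpha\pm\beta\notin\Phi$, so equivariance gives (7). Its right side is nonzero by Lemma 1, so $s(x_\alpha,x_\beta)\neq0$. The assertion about $B_2$ and $G_2$ is read off from the root systems.

In type $A_2$ with $\ell\ne1$, take $\alpha,\beta$ with $\beta-\alpha\in\Phi$. Then $(\lambda,\lambda)=6/\ell$, and $x_{\beta-\alpha}\cdot s(x_\alpha,x_\beta)$ is a nonzero multiple of $s(x_\beta)\ne0$. ∎

## 3. The classical algebras on the natural module

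**Orthogonal notation.** Let $V$ have a nondegenerate symmetric form $\langle\,,\rangle$, extended to $\Lambda V$ by determinants. Let $\iota_u$ denote contraction with $u\in V$. Identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
$$(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v.$$
Then $\iota_ux=-xu$ and $\kappa_1(x,y)=\frac12\operatorname{tr}(xy)=-\langle x,y\rangle$.

For $\omega,\eta\in\Lambda^4V$, define $\hat\omega\in\operatorname{End}(\Lambda^2V)$ and $\Gamma(\omega,\eta)\in\operatorname{Sym}V$ by
$$\hat\omega(u\wedge v)=\iota_u\iota_v\omega,\qquad\langle\Gamma(\omega,\eta)u,u\rangle=\langle\iota_u\omega,\iota_u\eta\rangle .$$
An operator $P$ on $V$ acts on $\Lambda^4V$ as a derivation, written $\omega\mapsto P\omega$.

**Linear and symplectic notation.** Here $\kappa_1(x,y)=\operatorname{tr}(xy)$, and $e_{ij}$ are matrix units. For $x,y\in\operatorname{End}V$, define $x\boxtimes y\in\operatorname{End}(\Lambda^2V)$ by
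$$(x\boxtimes y)(u\wedge v)=xu\wedge yv+yu\wedge xv.$$
For $R\in\operatorname{End}(\Lambda^2V)$, define $\hat R\colon\operatorname{End}V\to\operatorname{End}V$ and $\rho(R)\in\operatorname{End}V$ by
$$\operatorname{tr}(\hat R(z)w)=\operatorname{tr}\big(R\,(z\boxtimes w)\big),\qquad\rho(R)=-\tfrac12\hat R(1).$$

In all cases $(z_i)$ and $(z_i^*)$ are $\kappa_1$-dual bases of $\mathfrak g$.

**Theorem C.** *Let $k$ be any field satisfying* (H).

**(a)** *For $\dim V\ge5$, the algebra $A(\mathfrak{so}(V))$ is isomorphic to $\operatorname{Sym}V\oplus\Lambda^4V$ with the product*
$$(P,\omega)\star(Q,\eta)=\Big(P\bullet Q+\Gamma(\omega,\eta),\ \ \tfrac14(P\eta+Q\omega)+\tfrac12\sum_i\hat\omega(z_i)\wedge\hat\eta(z_i^*)\Big).$$

**(b)** *For $\dim V\ge3$, the algebra $A(\mathfrak{sl}(V))$ is isomorphic to $\operatorname{End}(\Lambda^2V)$ with the product*
$$R\star S=R\bullet S+(\rho(R)\boxtimes1)\bullet S+(\rho(S)\boxtimes1)\bullet R+\tfrac12\sum_{i,j}\hat R(e_{ij})\boxtimes\hat S(e_{ji}).$$

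**(c)** *Let $V$ be symplectic of dimension $2r\geq4$, with $3(r+2)(r+4)\ne0$ in $k$. Then $A(\mathfrak{sp}(V))$ is isomorphic to the span of the $x\boxtimes x$ with $x\in\mathfrak{sp}(V)$, with the product given by the formula in* (b).

*All three isomorphisms are $G$-equivariant.*

The hypothesis in (c) holds throughout the range of [CG]. The decomposition in (a) is suggested by the free-fermion realisation of affine orthogonal Lie algebras. The formula in (b) resembles Hamilton's product on curvature operators.

*Proof.* The maps below are equivariant and defined over $k$, so we may assume $k$ algebraically closed.

**(a)** Define $\Psi(P,\omega)z=P\bullet z+\hat\omega(z)$ for $z\in\mathfrak g$. For $\omega=x\wedge x$ and $z=u\wedge v$,
$$\hat\omega(z)=2\langle xu,v\rangle x+2\,xu\wedge xv=\operatorname{tr}(xz)\,x-2xzx.$$
Hence $\Psi(2x^2,x\wedge x)=s(x)$.

*Spanning.* For a unit vector $u$, let $\Pi_u$ be the orthogonal projection on $ku$. For orthonormal $u,v$, the element $x=u\wedge v$ gives the pair $(-2(\Pi_u+\Pi_v),0)$. These pairs span $\operatorname{Sym}V$. The elements $x\wedge x$ span $\Lambda^4V$. So the pairs $(2x^2,x\wedge x)$ span the whole space, and the image of $\Psi$ is $A(\mathfrak g)$.

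*Injectivity.* For orthonormal $u,v$,
$$\langle\Psi(P,\omega)(u\wedge v),u\wedge v\rangle=\tfrac12\big(\langle Pu,u\rangle+\langle Pv,v\rangle\big).$$
Since $\dim V\ge3$, the equation $\Psi(P,\omega)=0$ forces $P=0$, and then $\omega=0$.

*The product.* Let $(P,\omega)=(2x^2,x\wedge x)$ and $(Q,\eta)=(2y^2,y\wedge y)$. By (1), the two components of $\Psi^{-1}(s(x)\diamond s(y))$ are
$$2(x^2y^2+y^2x^2)+\big\{\operatorname{tr}(xy)(xy+yx)-2(xyxy+yxyx)\big\}$$
and
$$(x^2y+yx^2)\wedge y+(y^2x+xy^2)\wedge x+\big\{\operatorname{tr}(xy)\,x\wedge y-2xyx\wedge y-2yxy\wedge x+[x,y]\wedge[x,y]\big\}.$$
The terms outside the braces are $P\bullet Q$ and $\frac14(P\eta+Q\omega)$. The first brace is $\Gamma(\omega,\eta)$, because
$$\langle\iota_u\omega,\iota_u\eta\rangle=4\langle xu,yu\rangle\langle x,y\rangle-4\langle xyu,yxu\rangle=2\operatorname{tr}(xy)\langle xyu,u\rangle-4\langle xyxyu,u\rangle.$$

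For the second brace, take an orthonormal basis $(e_a)$. Let the $z_i$ be the $e_a\wedge e_b$ with $a<b$, so that $z_i^*=-z_i$. Since $\sum_axe_a\wedge ye_a=-[x,y]$,
$$\sum_ixz_ix\wedge yz_i^*y=-\sum_{a<b}xe_a\wedge xe_b\wedge ye_a\wedge ye_b=\tfrac12[x,y]\wedge[x,y].$$
Together with $\sum_i\operatorname{tr}(xz_i)z_i^*=2x$, this shows that $\sum_i\hat\omega(z_i)\wedge\hat\eta(z_i^*)$ is twice the second brace.

**The product in (b) and (c).** Let $B$ be the span of the $x\boxtimes x$ with $x\in\mathfrak g$. We have
$$\operatorname{tr}(x\boxtimes y)=\operatorname{tr}x\operatorname{tr}y-\operatorname{tr}(xy),\qquad(x\boxtimes y)(z\boxtimes w)=xz\boxtimes yw+xw\boxtimes yz.\tag{8}$$
So $R=x\boxtimes x$ has $\hat R(z)=2\operatorname{tr}(xz)x-2xzx$ and $\rho(R)=x^2$. Consequently
$$\Psi(R)z=\hat R(z)+\rho(R)z+z\rho(R)$$
defines a surjection $\Psi\colon B\to A(\mathfrak g)$ with $\Psi(x\boxtimes y)=s(x,y)$.

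The tensor $\sum e_{ij}\otimes e_{ji}$ is the flip of $V\otimes V$. Therefore $\sum xe_{ij}x\boxtimes ye_{ji}y=-xy\boxtimes yx$. For $R=x\boxtimes x$ and $S=y\boxtimes y$, the four terms of $R\star S$ are thus
$$xy\boxtimes xy+yx\boxtimes yx,\qquad(x^2y+yx^2)\boxtimes y,\qquad(y^2x+xy^2)\boxtimes x,$$
$$2\big(\operatorname{tr}(xy)\,x\boxtimes y-xyx\boxtimes y-yxy\boxtimes x-xy\boxtimes yx\big).$$
Their sum is
$$((\operatorname{ad}x)^2y)\boxtimes y+((\operatorname{ad}y)^2x)\boxtimes x+[x,y]\boxtimes[x,y]+2\operatorname{tr}(xy)\,x\boxtimes y.$$
So $B$ is closed under $\star$, and $\Psi$ is a homomorphism by (1).

**End of (b).** Put $n=\dim V$. For $h=e_{ii}-e_{jj}$, the operator $h\boxtimes h$ is $-2$ times the coordinate projection on $e_i\wedge e_j$. So $B$ contains all diagonal operators, including $e_{11}\boxtimes1$. By conjugation and linearity it contains every $y\boxtimes1$, and hence every $x\boxtimes y$. Thus $B=\operatorname{End}(\Lambda^2V)$.

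Suppose $\Psi(R)=0$, and put $\rho=\rho(R)$. For $z,w\in\mathfrak g$, (8) gives
$$0=\operatorname{tr}\big((\Psi(R)z)\,w\big)=\operatorname{tr}\big((R-\rho\boxtimes1)(z\boxtimes w)\big).$$
Hence $R=\rho\boxtimes1$. By (8) again, $\rho=-\frac12\big((n-2)\rho+\operatorname{tr}(\rho)1\big)$, that is, $n\rho+\operatorname{tr}(\rho)1=0$. As $2n\ne0$, we get $\rho=0$ and $R=0$.

**End of (c).** Let $m^\dagger$ be the symplectic adjoint of $m$. The orthogonal projection of $\operatorname{End}V$ on $\mathfrak g$ is $m\mapsto\frac12(m-m^\dagger)$. Hence $\sum z_i\otimes z_i^*=\frac12\sum e_{ij}\otimes(e_{ji}-e_{ji}^\dagger)$, which gives
$$\sum_iz_imz_i^*=\tfrac12\big(\operatorname{tr}(m)1+m^\dagger\big),\qquad\sum_iz_iu\otimes z_i^*v=\tfrac12v\otimes u+\langle u,v\rangle\,\Omega$$
for a fixed $\Omega\in V\otimes V$. For $x\in\mathfrak g$ the form $\langle xu,v\rangle$ is symmetric, so the second identity yields $\sum_ixz_ix\boxtimes z_i^*=-\frac12x\boxtimes x$.

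Evaluating on $R=x\boxtimes x$ and extending linearly, we find for all $R\in B$
$$\sum_i(\Psi(R)z_i)\,z_i^*=(r+4)\rho(R)+\tfrac12\operatorname{tr}(\rho(R))1,\qquad\sum_i\hat R(z_i)\boxtimes z_i^*=3R.$$
Suppose $\Psi(R)=0$. Taking traces in the first identity gives $2(r+2)\operatorname{tr}\rho(R)=0$, and then $\rho(R)=0$. Thus $\hat R$ vanishes on $\mathfrak g$, and the second identity gives $R=0$. ∎

**Corollary 6.** *In type $B_2$ at level one, $A$ has a $G$-equivariant automorphism of order two.*

*Proof.* Use Theorem C(a) with $\dim V=5$. Each term $\iota_{e_a}\iota_{e_b}\omega\wedge\iota_{e_a}\iota_{e_b}\eta$ lies in the fourth exterior power of a three-dimensional space, so it vanishes. Hence $(P,\omega)\mapsto(P,-\omega)$ is an automorphism. ∎

## 4. Derivations

The simple Lie algebra $\mathfrak g$ acts nontrivially on $A$, by (5) and Lemma 4. We regard it as a $G$-submodule of $\operatorname{Der}A$.

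**Proposition 7.** *Except in type $A_2$ at level one, $\operatorname{Der}A=\mathfrak g$.*

*Proof.* Type $B_2$ at level one is excluded from Steps 1–3 and treated in Step 4.

**Step 1: a derivation $D$ of $T$-weight zero lies in $\mathfrak t$.**

The derivation $D$ preserves each $A_\lambda$. Since $J=J\diamond J$ is an ideal of $A_0$, it preserves $J$. By (J), there is $\delta\in\mathfrak{so}(\mathfrak t)$ with $Ds(h)=2s(\delta h,h)$.

Let $\lambda$ be an outer weight of $A$, and let $0\ne v\in A_\lambda$. Applying $D$ to $s(h)\diamond v=\frac12\lambda(h)^2v$ gives $Ds(h)\diamond v=0$. That is, $\lambda(\delta h)\lambda(h)=0$ for all $h$, so $\lambda\circ\delta=0$. The outer weights of $A$ span $\mathfrak t^*$, by Lemma 5 and the irreducibility of $\mathfrak t^*$. Hence $\delta=0$ and $DJ=0$.

It follows that $D$ preserves $E_h$. By Lemma 3, a generic vector of $U_\alpha$ is an eigenvector of $D$. So $D$ acts on $U_\alpha$ as a scalar $c_\alpha$.

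The operator $D-c_\alpha-c_\beta$ kills the left side of (6). Put $w=(D-c_\alpha-c_\beta)s(x_\alpha,x_\beta)$, which does not depend on $h$. If $\beta=-\alpha$, we obtain
$$(h,h)\,w=(c_\alpha+c_{-\alpha})\,s\big(h,\,h-\alpha(h)h_\alpha\big).$$
Take $h\ne0$ isotropic. Since $h_\alpha$ is anisotropic, $h-\alpha(h)h_\alpha\ne0$. Lemma 1 then gives $c_{-\alpha}=-c_\alpha$.

If $\gamma=\alpha+\beta$ is a root, we obtain
$$2q_\gamma(h,h)\,w+(c_\gamma-c_\alpha-c_\beta)\,(\beta-\alpha)(h)\,s(h,[x_\alpha,x_\beta])=0.$$
If $c_\gamma\ne c_\alpha+c_\beta$, this forces $U_\gamma\subseteq kw$.

So by Lemma 4, $c_\alpha+c_\beta+c_\gamma=0$ for any three roots with sum zero. The only possible exception is a triple of long roots in type $G_2$ at level one.

Subtracting an element of $\mathfrak t$, we may assume that $c$ vanishes on the simple roots. By induction on height it then vanishes on all positive roots, and hence on $\Phi$. Long triples are not needed for this in type $G_2$. If $a$ is the short and $b$ the long simple root, then $a+b$, $2a+b$ and $3a+b$ arise by adding $a$, and $3a+2b=(a+b)+(2a+b)$.

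Thus $D$ kills $J$ and every $U_\alpha$. By Lemma 2, $D=0$.

**Step 2: if $r\ge3$ or $\ell\ne1$, a derivation $D$ of outer weight $\mu$ is zero.**

Here all $U_\alpha$ have dimension at least $2$. By Lemma 3, $Ds(h)\in E_h\cap A_\mu=0$ for generic $h$. So $DJ=0$, and $D$ commutes with multiplication by every $s(h)$.

Let $\alpha\in\Phi$ and put $\beta=\alpha+\mu$. Then $\beta\neq0,\alpha$. If $\beta$ is outer, Lemma 3 gives $DU_\alpha=0$. If $\beta$ is a root, it gives
$$D\,s(h,x_\alpha)\in k\,s(h,x_\beta)\quad\text{for generic }h.\tag{9}$$
In the latter case let $a\in U_\alpha$. Comparing (3) for $a$ and for $Da$, we get for generic $h$
$$\tfrac12\big(\beta(h)^2-\alpha(h)^2\big)Da=D\,s(ah,h)-s((Da)h,h)\in k\,s(h,x_\beta).$$
If $\beta\ne-\alpha$ and $Da\ne0$, this implies $U_\beta\subseteq k\,Da$, which is impossible.

Thus $D$ kills every $U_\gamma$, except possibly for a root $\gamma$ with $\mu=-2\gamma$. Write such a $\gamma$ as a sum of two roots $\alpha+\beta$. Then $D$ kills the left side of (6), so $DU_\gamma\subseteq k\,Ds(x_\alpha,x_\beta)$. If $DU_\gamma\neq0$, then (9) gives $DU_\gamma=U_{-\gamma}$, which has dimension at least $2$. This is a contradiction. Hence $DU_\gamma=0$ too, and $D=0$ by Lemma 2.

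**Step 3: conclusion outside type $B_2$ at level one.**

Consider the rational $G$-module $M=(\operatorname{Der}A)/\mathfrak g$. By Step 1, $M_0=0$. In type $G_2$, fact (P) gives $M=0$.

In the other cases Step 2 applies, so all weights of $M$ are roots. A vector $m\in M_\alpha$ is then killed by $x_\alpha$ and by $x_{-\alpha}$. Hence $(\alpha,\alpha)m=h_\alpha\cdot m=0$, and $M=0$.

**Step 4: type $B_2$ at level one.**

Write $A=\operatorname{Sym}V\oplus\Lambda^4V$ as in Theorem C(a), and let $D$ be a derivation. Multiplication by an idempotent $\Pi_u$ preserves both summands, and has eigenvalues $0$ and $\frac14$ on $\Lambda^4V$. The element $D\Pi_u$ lies in the $\frac12$-eigenspace, hence in $\operatorname{Sym}V$. The $\Pi_u$ span $\operatorname{Sym}V$, so $D$ preserves this subalgebra. By (J), after subtracting an element of $\mathfrak g$, we may assume that $D$ kills $\operatorname{Sym}V$.

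Fix an orthonormal basis $(e_i)$ of $V$, and let $(e_I)$ be the corresponding basis of $\Lambda^4V$. The derivation $D$ preserves the joint eigenspaces of the five multiplications by $\Pi_{e_i}$. On $e_I$, the eigenvalue is nonzero exactly for the four indices $i\in I$. On a joint eigenvector in $\operatorname{Sym}V$, at most two eigenvalues are nonzero. Hence $De_I=c_Ie_I$ for scalars $c_I$. Applying $D$ to $e_I\star e_I=\sum_{i\in I}\Pi_{e_i}$ gives $c_I=0$. So $D=0$. ∎

## 5. Equivariant isomorphisms

**Proposition 8.** *Let $\kappa'=c\kappa$ with $c\in k^\times$. In type $A_2$, assume that neither form has level one. Let $\varphi\colon A(\mathfrak g,\kappa')\to A(\mathfrak g,\kappa)$ be a $G$-equivariant algebra isomorphism.*

*Then $c=1$. Moreover $\varphi$ is the identity, except in type $B_2$ at level one, where there is at most one other possibility.*

*Proof.* Write $s'$ and $J'$ for the objects attached to $\kappa'$. Formulas (5) and (7) use only equivariance, so they hold for $s'$ with the same $x_\alpha$ and $h_\alpha$. Put $f(h)=\varphi(s'(h))\in A_0$. By (3) for $A(\mathfrak g,\kappa')$,
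$$f(h)\diamond v=\tfrac12\lambda(h)^2v\qquad(\lambda\text{ outer},\ v\in A_\lambda).\tag{10}$$

**Step 1: $\varphi(J')=J$.**

Suppose not. Both $\varphi(J')$ and $J$ are ideals of $A_0$ and are simple algebras. So they meet trivially, and their product is zero. Thus $s(f(h)h',h')=f(h)\diamond s(h')=0$ for all $h,h'\in\mathfrak t$. By Lemma 1, $f(h)|_{\mathfrak t}=0$.

For $\gamma\in\Phi$ write $f(h)x_\gamma=\pi_\gamma(h)x_\gamma$, where $\pi_\gamma$ is a quadratic form on $\mathfrak t$. If $\gamma(h)=0$, then $x_\gamma\cdot f(h)=0$ by (5). On the other hand,
$$(x_\gamma\cdot f(h))h'=\gamma(h')\pi_\gamma(h)x_\gamma.$$
So $\pi_\gamma$ vanishes on $\ker\gamma$.

The operator $f(h)$ is symmetric, so $\pi_{-\gamma}=\pi_\gamma$. Equivariance then shows that $\pi_\gamma$ is invariant under the reflection in $\gamma$. Therefore $\pi_\gamma=b_\gamma\gamma^2$, with scalars $b_\gamma$ that are constant on $W$-orbits.

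Take $\alpha,\beta$ as in Lemma 5, and put $v=s(x_\alpha,x_\beta)\ne0$. The vectors $x_\alpha$ and $x_\beta$ commute, so (5) gives
$$x_\alpha\cdot(x_\beta\cdot f(h))=2\alpha(h)\beta(h)\,\varphi(s'(x_\alpha,x_\beta)).\tag{11}$$
Computing $f(h)\diamond v$ by (10) and by (2), we find
$$\tfrac12(\alpha+\beta)(h)^2\,v=\tfrac12\big(b_\alpha\alpha(h)^2+b_\beta\beta(h)^2\big)v+\alpha(h)\beta(h)\,\varphi(s'(x_\alpha,x_\beta)).$$
The polynomials $\alpha^2,\alpha\beta,\beta^2$ are linearly independent. Hence $b_\alpha=b_\beta=1$ and $\varphi(s'(x_\alpha,x_\beta))=v$.

Outside type $A_2$, formula (7) now gives $\varphi(s'(h_\alpha,h_\beta))=s(h_\alpha,h_\beta)\neq0$. This contradicts $\varphi(J')\cap J=0$.

In type $A_2$ all $b_\gamma$ equal $1$, so $f(h)=(\operatorname{ad}h)^2$. Then (11) gives $v=\operatorname{ad}x_\alpha\operatorname{ad}x_\beta$. This contradicts the definition of $s(x_\alpha,x_\beta)$, since $x_\alpha(x_\beta,\cdot)+x_\beta(x_\alpha,\cdot)\ne0$.

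**Step 2: $c=1$.**

By Step 1 and Lemma 1, $\varphi$ induces an automorphism of $\operatorname{Sym}\mathfrak t$. By (J), it is conjugation by some $u\in\mathrm O(\mathfrak t)$. Explicitly, $f(h)=c\,s(uh)$. Now (10) gives
$$\lambda(h)^2=c\,\lambda(uh)^2$$
for every outer weight $\lambda$ of $A$. If $\lambda\neq0$ in $\mathfrak t^*$, it follows that $\lambda\circ u=\varepsilon_\lambda\lambda$ with $c\,\varepsilon_\lambda^2=1$.

For the weight of Lemma 5 we have $(\lambda,\lambda)\ne0$. Orthogonality of $u$ then gives $\varepsilon_\lambda^2=1$, so $c=1$. Consequently all $\varepsilon_\lambda$ are $\pm1$. Since the outer weights span $\mathfrak t^*$, we have $u^2=1$.

**Step 3: determination of $u$.**

Suppose $r\ge3$, and let $w\in W$ be a reflection. By equivariance, $u$ and $wuw$ induce the same automorphism of $\operatorname{Sym}\mathfrak t$. So $wuw=\pm u$. The operator
$$u-wuw=(1-w)u+wu(1-w)$$
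has rank at most $2$, so it is not $2u$. Thus $u$ commutes with $W$, and $u=\pm1$ by irreducibility.

Suppose $r=2$ and $u\ne\pm1$. Then $u$ has exactly two eigenlines in $\mathfrak t^*$, and each outer weight of $A$ lies on one of them. By Lemma 5, these weights include twice every root in types $A_2$ and $B_2$ when $\ell\ne1$. In type $G_2$ they include twice every short root. In each case this gives at least three distinct lines, a contradiction.

The remaining case is type $B_2$ at level one. There the two eigenlines are those of the short roots, so an element $u\neq\pm1$ is determined up to sign.

Finally, $\pm u$ determines $\varphi|_J$. This determines $\varphi$, because $J$ generates $A$ as a $\mathfrak g$-module. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** The construction of $A$ commutes with field extension, so first let $k$ be algebraically closed. Put $H=\operatorname{Aut}A$.

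The kernel of $G\to H$ has zero Lie algebra. It is therefore étale and normal, hence central, hence trivial because $G$ is adjoint. By Proposition 7,
$$\dim G\le\dim H\le\dim\operatorname{Lie}H=\dim\operatorname{Der}A=\dim G.$$
So $H$ is smooth and $H^\circ=G$.

Conjugation on $H^\circ$ defines a morphism $H\to\operatorname{Aut}(G)$. It is a left inverse of the natural morphism $\operatorname{Aut}(G)\to H$. Its kernel $C$ meets $H^\circ$ trivially, so $C$ is finite étale. The points of $C$ are the $G$-equivariant automorphisms of $A$. By Proposition 8 and Corollary 6, $C$ is trivial except in type $B_2$ at level one, where it has order two.

Over an arbitrary field these morphisms are defined over $k$, and the conclusions descend. In type $B_2$ we have $\operatorname{Aut}(G)=G$, the group $C$ centralises $G$, and an étale group of order two is constant. So $H\cong G\times\mathbb Z/2$ at level one. ∎

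**Proof of Corollary B.** An isomorphism $A(\mathfrak g,\kappa)\to A(\mathfrak g',\kappa')$ induces a $k$-isomorphism $G\to G'$ between the identity components of the automorphism groups. Identify $G$ with $G'$ by this map. The algebra isomorphism then becomes $G$-equivariant, and Proposition 8 over $\bar k$ shows that the levels agree. The converse is clear.

Twisted forms of $A$ are classified by $H^1(k,\operatorname{Aut}A)$, and those of $G$ by $H^1(k,\operatorname{Aut}(G))$. The construction of $A$ commutes with twisting. So the second statement follows from Theorem A, together with $H^1(k,\mathbb Z/2)=k^\times/k^{\times2}$. ∎
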